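\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\bX{{\bf X}}
\def\bZ{{\bf Z}}
\def\bJ{{\bf J}}
\def\bA{{\bf A}}
\def\bh{{\bf h}}
\def\cZ{{\cal Z}}
\def\Ev{{\rm Ev}}
\begin{document}
\title[Periodic multispin free-parafermion chains]%
{Periodic multispin free-parafermion chains:\\
Complete spectrum and finite-size correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multispin ${\mathbb Z}_N$ chains of Alcaraz and Pimenta, which include
Fendley's free fermions in disguise, are known to have free-particle spectra
when their ends are open. We solve the eigenvalue problem of the periodic chains
for every $N$, every interaction range $p$ and arbitrary couplings. Splitting
the exponents in MacMahon's master theorem modulo $N$, we obtain a single
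$N\times N$ determinant equation for the eigenvalues. We then show that every
solution occurs in the spectrum, and we give its multiplicity. As an
application, the ground-state energy of Fendley's uniform ring of $M$ sites is
proved to be $-M/2-7\pi^2/(40M)+{\rm o}(1/M)$. The coefficient contains the
tricritical Ising central charge $7/10$. For $N=2$ and $p=3$ we find $4/5$
instead, and for larger $p$ we prove the corresponding inequality.
\end{abstract}

\section{Introduction}
In 1989 Baxter \cite{Baxter} extracted from the superintegrable chiral Potts
model an open $N$-state chain with energies $\sum_k\omega^{n_k}\epsilon_k$,
where $\omega=\rme^{2\pi\rmi/N}$ and the integers $n_k$ are
arbitrary.\footnote{The history of these free parafermions is reviewed in
\cite{BHL}.} This chain is now known to be one member of a large family. We
first describe the family and what is known when its ends are joined.

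\subsection{The chains of Fendley and of Alcaraz and Pimenta}
Let $\bZ|a\rangle=\omega^a|a\rangle$ and $\bX|a\rangle=|a+1\rangle$ for
$a\in{\mathbb Z}_N$, so that $\bZ\bX=\omega\bX\bZ$. For $N\ge2$, $p\ge1$ and
$M\ge2p+1$ we consider on $({\mathbb C}^N)^{\otimes M}$ the Hamiltonian
\be
{\cal H}=\sum_{j=1}^M\bh_j,\qquad
\bh_j=b_j\bX_j\bZ_{j+1}\cdots\bZ_{j+p},
\label{H}\ee
with sites taken modulo $M$ and with complex couplings $b_j$. The chain is open
if $p$ consecutive couplings vanish. Baxter's chain corresponds to $p=1$.
Fendley \cite{FFD} solved the open chain with $N=p=2$, which he named `free
fermions in disguise', and Alcaraz and Pimenta \cite{AlPi} solved it for all $N$
and $p$.

\subsection{Earlier work on the periodic case}
Fendley showed that his periodic chain is integrable, but that the free-fermion
construction fails for it \cite{FFD}. The spectrum of the general periodic chain
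has remained an open problem, see for example the introduction of
\cite{ranges}. Joining the ends is not a small change: for $N>2$ there is
evidence that even the bulk energy is altered \cite{AlBa}.

Two special cases have been treated recently. For $p=1$, where one has the
functional relations of the $\tau_2$ model \cite{BS,BBP}, Li, Liu and Batchelor
\cite{LLB} gave spectral equations and showed that these reproduce the whole
spectrum with multiplicities. For $N=p=2$, Zheng, Pozsgay and Chen \cite{ZPC}
gave an exact treatment of the closing of the chain, finding nested and
interacting spectral structures and a cubic gap. We claim no priority for the
solvability of these two cases. Here we treat all $N$ and $p$, prove
completeness, and use it to obtain the finite-size correction.

\subsection{Splitting exponents modulo $N$}
Our method is taken from the study of cyclic solid-on-solid models by Au-Yang
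and Perk \cite{AP}. In their section 4, extending a step in \cite{DFM}, they
write each exponent in Lusztig's higher-order Serre relation as $kN+r$. The
Gaussian binomials then factorize, the terms with unwanted remainders can be
removed, and a classical Serre relation is left. In their section 3 a product of
transfer matrices is reduced to a polynomial in the $N$th power of the spectral
parameter, and its factorizations count the eigenvalues.

We apply the first of these steps to another quantum identity, the
noncommutative master theorem. What is left is the classical master theorem for
the $N$th powers. The second step becomes a factorization problem in two
variables.

\subsection{The spectrum}
Let $\Delta$ be the triangle with vertices $(0,0)$, $(0,1)$ and $(M,p+1)$. Its
lattice points $(s,m)$ are given by
\be
s\ge0,\qquad (m-1)M/p\le s\le mM/(p+1).
\label{Delta}\ee
Let ${\cal S}_{s,m}$ consist of the $s$-element subsets of ${\mathbb Z}_M$ that
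contain at least $m-1$ of any $p$ consecutive sites and at most $m$ of any $p+1$
consecutive sites. Averaging shows that it is empty unless (\ref{Delta}) holds,
in which case it contains the set of $j$ with
$\lfloor js/M\rfloor>\lfloor(j-1)s/M\rfloor$. We define
\ba
\bh_S=\prod_{j\in S}b_j\bX_j\;\prod_{j\in S}\bZ_{j+1}\cdots\bZ_{j+p},\nonumber\\
\bJ_{s,m}=\sum_{S\in{\cal S}_{s,m}}\bh_S,\qquad
P_{s,m}=\sum_{S\in{\cal S}_{s,m}}\prod_{j\in S}b_j^N,\label{J}\\
P(U,Y)=\sum_{(s,m)\in\Delta}(-1)^{m(s+1)}P_{s,m}U^sY^m.\nonumber
\ea
Thus $\bJ_{0,0}=\bJ_{0,1}=1$ and $\bJ_{1,1}={\cal H}$. By Pick's theorem,
$\Delta$ has
\be
g=\case12\,[M+1-\gcd(M,p)-\gcd(M,p+1)]
\ee
interior lattice points, and $d=M-g$ lattice points other than $(0,0)$ and
$(0,1)$. We shall prove the following.

{\em For all couplings the $\bJ_{s,m}$ commute. Their joint eigenvalues
$t=(t_{s,m})$ are precisely the solutions with $t_{0,0}=t_{0,1}=1$ of the
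identity in $u$ and $y$
\be
\det\Bigg[\sum_{(s,m)\in\Delta}(-1)^{m(s+1)}\,t_{s,m}\,(u\bZ)^s(y\bX)^m\Bigg]
=P(u^N,y^N),
\label{main}\ee
in which the determinant is $N\times N$. There are $N^d$ solutions, counted with
multiplicity. A solution of multiplicity $\mu$ has a generalized eigenspace of
dimension $\mu N^g$, and its energy is $E=t_{1,1}$.}

\subsection{The ground-state energy}
For $N=2$ and $b_j=1$ the Hamiltonian is Hermitian. Let $E_0$ be its lowest
eigenvalue, and put
\be
e_p=\frac{\Gamma(\frac12p+\frac12)}{\sqrt\pi\,\Gamma(\frac12p+1)},\qquad
c_p=1-\frac6{(p+2)(p+3)}.
\ee
The $c_p$ are the central charges of the unitary minimal models.
{\em For fixed $p\ge2$ and $M\to\infty$ we have
\be
-E_0\le e_p\bigg[M+\frac{\pi^2p(p+1)\,c_p}{12M}\bigg]+{\rm o}(1/M),
\label{E0}\ee
with equality for $p=2$ and $p=3$.} In these two cases, respectively,
\be\fl
E_0=-\frac M2-\frac{7\pi^2}{40M}+{\rm o}(1/M),\qquad
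E_0=-\frac{4M}{3\pi}-\frac{16\pi}{15M}+{\rm o}(1/M).
\label{E023}\ee
The ring therefore has an energy scale $1/M$, much larger than the scale
$M^{-(p+1)/2}$ of the lowest excitations of the open chain \cite{FFD,AlPi}.

\subsection{Outline of the paper}
In section 2 we show that the charges (\ref{J}) commute. The functional
relation (\ref{main}) is derived in section 3 and its completeness is proved in
section 4. Section 5 contains the proof of (\ref{E0}) and (\ref{E023}). Some
properties of the roots of a trinomial are derived in Appendix A, and an
integral is evaluated in Appendix B.

\section{Commuting charges}
\subsection{Configurations of cycles}
From each site $j$ we allow a long step to $j+p$ and a short step to $j-1$. A
configuration $D$ is a collection of disjoint directed cycles made of such
steps. Let $s_j=1$ if $D$ leaves $j$ by a long step and $r_j=1$ if it leaves by
a short step, both being zero otherwise. The conditions on $D$ are
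$s_j+r_j\le1$ and $s_j+r_j=s_{j-p}+r_{j+1}$. The second is equivalent to
\be
r_j=s_{j-1}+\cdots+s_{j-p}-k,\qquad k\equiv m-1,
\label{flux}\ee
for an integer $k$ independent of $j$. Let $S=\{j:s_j=1\}$ and $s=|S|$. The
inequalities $r_j\ge0$ and $s_j+r_j\le1$ now say that $S\in{\cal S}_{s,m}$.
Hence the configurations correspond one to one to the terms of all the
$\bJ_{s,m}$. The number of short steps is $r=ps-kM$.

We draw the long and short steps as the vectors $(1,0)$ and $(0,1)$ on the torus
${\mathbb R}^2/\Lambda$, where
$\Lambda=\{(s,r)\in{\mathbb Z}^2:ps-r\in M{\mathbb Z}\}$. Then $(s,k)$ are
integer coordinates on $\Lambda$, and they give the homology class of $D$. The
cycles of $D$ are disjoint simple curves running up and to the right, so they
all have the same primitive class. Their number is therefore $\gcd(s,k)$, and
\be
(-1)^{\rm number\ of\ cycles}=(-1)^{s+k+sk}=-(-1)^{m(s+1)}.
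\label{sign}\ee

\subsection{Commutation relations}
We adapt the loop-reversal argument of Goncharov and Kenyon \cite{GK}. Moving
all the $\bX_j$ to the left gives
\be
\bh_S\bh_{S'}=\omega^{\nu(S,S')}\bh_{S+S'},\qquad
\nu(S,S')=\sum_j\sum_{i=1}^p s^{\phantom{'}}_js'_{j+i},
\label{nu}\ee
where $S+S'$ is the union with multiplicities.

Split each site into an entrance and an exit, displaced by
$-(\frac16,\frac16)$ and $+(\frac16,\frac16)$, and join these two by an edge.
Steps go from exits to entrances. This gives a honeycomb graph on the torus. A
configuration becomes a perfect matching, with the new edges used at the
unvisited sites. Two matchings $D$ and $D'$ together form doubled edges and
disjoint simple loops. We orient the loops from exit to entrance along $D$, and
from entrance to exit along $D'$.

Call the sum of the two coordinates the height. A loop has a local minimum of
the height at an exit where it uses a long and a short step, and a local maximum
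at such an entrance. Writing $\nu=\nu(S,S')$ and $\nu'=\nu(S',S)$, we count
these from (\ref{flux}):
\ba
\mbox{clockwise minima:}&\quad\sum_jr_js'_j&=\nu-ks',\nonumber\\
\mbox{anticlockwise minima:}&\quad\sum_js_jr'_j&=\nu'-k's,\nonumber\\
\mbox{clockwise maxima:}&\quad\sum_js_{j-p}r'_{j+1}&=\nu-k's,\nonumber\\
\mbox{anticlockwise maxima:}&\quad\sum_jr_{j+1}s'_{j-p}&=\nu'-ks'.
\ea
The total turning of a closed curve is $\pi$ times the signed number of its
extrema. Hence $\nu'-\nu$ is the sum of the rotation numbers of the loops, while
$\nu+\nu'-ks'-k's$ is the number of minima.

Now exchange $D$ and $D'$ along every contractible loop, and call the result
$(\tilde D,\tilde D')$. This involution preserves both homology classes, the
union $S+S'$ and the number of minima. It reverses the sum of the rotation
numbers, because a simple noncontractible loop on a flat torus has rotation
number zero. Consequently $\nu(\tilde S',\tilde S)=\nu(S,S')$, and (\ref{nu})
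gives $\bh_S\bh_{S'}=\bh_{\tilde S'}\bh_{\tilde S}$. Summing over $S$ and $S'$,
we obtain
\be
[\bJ_{s,m},\bJ_{s',m'}]=0.
\ee

\section{Functional relation}
\subsection{The generating determinant}
Let $\bA$ and ${\cal A}$ be the $M\times M$ matrices whose nonzero entries are
\be\fl
\bA_{j,j+p}=\xi b_j\bX_j,\quad\bA_{j,j-1}=\eta\bZ_j,\qquad
{\cal A}_{j,j+p}=\xi^Nb_j^N,\quad{\cal A}_{j,j-1}=\eta^N.
\ee
Entries in different rows of $\bA$ commute, so $\det(1-\bA)$ is unambiguous.
Operator determinants of this kind, and determinant equations for their
eigenvalues, were used by Sergeev \cite{Sergeev} for three-dimensional models.

We expand the determinant in cycles. By (\ref{flux}), a configuration has the
weight $\xi^s\eta^r\bh_S\cZ^{-k}$, with $\cZ=\bZ_1\cdots\bZ_M$. Setting
$u=\xi\eta^p$ and $y=\eta^{-M}$, and using (\ref{sign}), we find
\ba
\det(1-\bA)=-y^{-1}{\bf P}(u,y)\,\cZ,\qquad
\det(1-{\cal A})=-y^{-N}P(u^N,y^N),\label{dets}\\
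{\bf P}(u,y)\equiv\sum_{(s,m)\in\Delta}(-1)^{m(s+1)}u^sy^m\,\bJ_{s,m}\cZ^{-m}.
\nonumber\ea

\subsection{The master theorem at a root of unity}
The master theorem of Cartier and Foata \cite{CF,KoPa} holds for any matrix
whose entries in different rows commute. It states that, as formal power series
in the entries,
\be
\det(1-\bA)^{-1}={\rm CT}\prod_{j=1}^M\sum_{a=0}^\infty{\bf L}_j^a,\qquad
{\bf L}_j=z_j^{-1}\sum_i\bA_{j,i}z_i,
\label{MMT}\ee
where CT is the constant term in the commuting variables $z_j$. The Gaussian
binomials with upper index $N$ vanish at $\omega$, except for the two extreme
ones. Therefore
\be
{\bf L}_j^N=z_j^{-N}\sum_i{\cal A}_{j,i}z_i^N
\ee
is a scalar. We now write $a=qN+r$, as in \cite{AP}, so that the product in
(\ref{MMT}) becomes
\be
\Bigg(\prod_{j=1}^M\sum_{r=0}^{N-1}{\bf L}_j^r\Bigg)
\Bigg(\prod_{j=1}^M\sum_{q=0}^\infty{\bf L}_j^{qN}\Bigg).
\ee
In the second factor all exponents of the $z_j$ are multiples of $N$. A monomial
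of the first factor can contribute to the constant term only if the same is true
for it. Its exponents all exceed $-N$ and add up to zero, so they must then all
vanish. The constant term thus factorizes. That of the first factor is an
operator ${\bf Q}$, polynomial in $\xi$ and $\eta$. That of the second is
$\det(1-{\cal A})^{-1}$, by the classical master theorem. We arrive at the
polynomial identity
\be
{\bf Q}\,\det(1-\bA)=\det(1-{\cal A}).
\label{inv}\ee
In particular, for $uy\ne0$, the operator ${\bf P}(u,y)$ is invertible whenever
$P(u^N,y^N)\ne0$.

\subsection{Functional relation for the eigenvalues}
Assume for now that all $b_j\ne0$, and let $|v\rangle$ be a joint eigenvector
with eigenvalues $t$. Denote the matrix in (\ref{main}) by $\Pi(u,y)$. We adjoin
one more copy of ${\mathbb C}^N$ and replace $y$ in ${\bf P}$ by $y\bX$ acting
on that copy. The resulting operator is similar to the direct sum of the
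${\bf P}(u,\omega^ay)$. Since
$\bJ_{s,m}\cZ^{-1}=\omega^s\cZ^{-1}\bJ_{s,m}$, it acts on the $N$ independent
vectors $\cZ^{-a}|v\rangle\otimes|a\rangle$ by the matrix $\Pi(u,y)$. Hence, for
$uy\ne0$, $\det\Pi$ can vanish only where $P(u^N,y^N)$ does.

Conjugation with $\bX$ and $\bZ$ shows that $\det\Pi$ is a polynomial in $U=u^N$
and $Y=y^N$. Its Newton polygon lies in $\Delta$, and at $U=0$ it equals
$\det(1-y\bX)=1-Y$.

The Newton polygon of $P$ is the whole of $\Delta$. The Newton polygon of a
product is the Minkowski sum of those of the factors, and a triangle with a side
of lattice length one has no nontrivial decomposition of this kind. So $P$ is
irreducible as a Laurent polynomial, and $\det\Pi$ must be a monomial times a
power of $P$. The Newton polygon and the value at $U=0$ leave only
$\det\Pi=P$. This proves (\ref{main}) for nonzero couplings.

\section{Completeness}
\subsection{The number of solutions}
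Comparing coefficients in (\ref{main}) gives $d$ equations of degree $N$ in $d$
unknowns. Their leading homogeneous parts are obtained by putting
$t_{0,0}=t_{0,1}=0$. These have no common zero $t\ne0$: if $(s,m)$ is a vertex
of the convex hull of the support of $t$, the coefficient of $U^sY^m$ in
$\det\Pi$ is $\pm t_{s,m}^N\ne0$. The absence of solutions at infinity is also
used for $p=1$ in \cite{LLB}.

It follows that $t\mapsto\det\Pi$ is a finite flat map
${\mathbb C}^d\to{\mathbb C}^d$, which by B\'ezout's theorem has degree $N^d$.
For every right-hand side there are $N^d$ solutions counted with multiplicity.
They vary continuously, and they are distinct for a generic right-hand side.

\subsection{Every solution is an eigenvalue}
We need one theorem on the classical dimer model, due to Fock \cite{Fock} and
proved in another way in \cite{GGK}. A bipartite graph on a torus is called
minimal if the lifts of its zigzag paths to the plane have no
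self-intersections and form no parallel bigons. To nonzero edge weights on such
a graph, taken modulo gauge transformations, one associates
\begin{itemize}
\item[(i)] the curve on which the Kasteleyn determinant vanishes;
\item[(ii)] a labelling of its points at infinity by the zigzag paths, which
amounts to an ordering of the roots of the polynomial on each side of the Newton
polygon;
\item[(iii)] an effective divisor on the curve, whose degree is the number of
interior lattice points of the polygon.
\end{itemize}
The theorem states that this map is birational onto the variety of all such
triples with the given Newton polygon.

The honeycomb of section 2.2 is minimal, as its zigzag paths lift to three
families of parallel lines. Its Kasteleyn matrix is $1-{\cal A}$, with signs
absorbed in the weights. As gauge-invariant coordinates we can take the weights
of the $M$ cycles with one long and $p$ short steps, together with the weight of
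the cycle of $M$ short steps. The last one only rescales $Y$, and fixing it
corresponds to $P_{0,0}=P_{0,1}$. Thus the variables $\beta_j=b_j^N$ are
birational coordinates on the triples with this normalization. In particular,
generic couplings give a generic right-hand side in (\ref{main}).

Let ${\cal Y}$ be the variety of pairs $(\beta,t)$ satisfying (\ref{main}). We
shall show that it is irreducible. By flatness all its components dominate the
space of the $\beta$. We may therefore replace $\beta$ by a triple, whose curve
is $\det\Pi=0$.

Consider a side of $\Delta$ with primitive direction $(s_0,m_0)$. The terms of
$\Pi$ on that side are a monomial in $u\bZ$ and $y\bX$ times
$\phi(u^{s_0}y^{m_0}\bZ^{s_0}\bX^{m_0})$. Here $\phi$ is a polynomial whose
coefficients are the $t_{s,m}$ on the side, up to fixed roots of unity. As
$(s_0,m_0)$ is primitive, the eigenvalues of $\bZ^{s_0}\bX^{m_0}$ are a constant
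times $1,\omega,\ldots,\omega^{N-1}$. The roots of the side polynomial of
$\det\Pi$ are therefore, up to a constant factor, the $N$th powers of the roots
of $\phi$. Generically, then, the ordering (ii) is the same as an ordering of
the roots of $\phi$.

The short side of $\Delta$ carries no freedom. The ordered roots on the two long
sides are subject to one condition, coming from the common vertex, namely that
their two products have a fixed ratio. This condition can be solved rationally
for one of the roots. The interior $t_{s,m}$ are free. Hence the $t$, together
with the orderings, form an irreducible variety. Over it the divisor (iii)
ranges over a symmetric power of an irreducible curve. This proves that
${\cal Y}$ is irreducible.

Over a dense Zariski open set of $\beta$, the variety ${\cal Y}$ is consequently
a connected covering with $N^d$ sheets. Assign to $(\beta,t)$ the dimension of
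the joint generalized eigenspace belonging to $t$, which might be zero. This
depends on $b_j$ only through $\beta_j$, because conjugation with $\bZ_j$
replaces $b_j$ by $\omega b_j$. By section 3.3 and the continuity of
eigenvalues, the dimension is locally constant on the covering. So it is
constant, and equal to $N^M/N^d=N^g$. We thus have
\be\fl
\det\Big(E-\sum\theta_{s,m}\bJ_{s,m}\Big)
=\prod_{t}\Big(E-\sum\theta_{s,m}t_{s,m}\Big)^{N^g}
\label{char}\ee
for arbitrary $E$ and $\theta_{s,m}$, the product being over the solutions of
(\ref{main}) with multiplicity. Both sides are continuous in the couplings.
Hence (\ref{char}) holds for all $b_j$, including vanishing and uniform ones,
and the statement of section 1.4 is proved.

For the open chain $P_{s,m}=0$ when $m\ge2$, and the vertex argument of section
4.1 forces $t_{s,m}=0$ there. Then (\ref{main}) reduces to
$\prod_a\sum_st_{s,1}(-\omega^au)^s=\sum_sP_{s,1}(-u^N)^s$, which is the
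free-particle solution of \cite{FFD,AlPi}.

\subsection{The case $N=2$}
For $N=2$ and real couplings, $\bJ_{s,m}\cZ^{m-1}$ is Hermitian by (\ref{flux}),
and so is $\rmi^{-s(m-1)}\bJ_{s,m}$. The polynomials
\be
T_m(u)=\sum_s\rmi^{-s(m-1)}t_{s,m}u^s,\qquad P_m(x)=\sum_sP_{s,m}x^{2s}
\ee
are therefore real. We have $T_0=1$, $T_1=1+Eu+\cdots$ and
$T_{p+1}=\pm u^M\prod b_j$. The four matrices $\bZ^s\bX^m$ are orthogonal for
the quadratic form $\det$, and $\det\bZ^s\bX^m=(-1)^{s+m}$. Thus (\ref{main})
reads
\be
\sum_{i,l}(-1)^{i+l}\,t_{s+i,m+l}\,t_{s-i,m-l}=(-1)^{s(m-1)}P_{s,m}.
\ee
With Ev denoting the even part in $x$, this is the same as
\ba\fl
T_m(\rmi x)T_m(-\rmi x)=P_m(x)+2\sum_{l=1,3,\ldots}\Ev[T_{m+l}(x)T_{m-l}(x)]
\nonumber\\
-2\sum_{l=2,4,\ldots}\Ev[T_{m+l}(\rmi x)T_{m-l}(-\rmi x)].
\label{N2}\ea

As a check, take $p=2$, $M=9$ and $b_j=1$, so that $P_1=1+9x^2+18x^4+3x^6$. The
leading coefficient of $T_1$ is $a=\pm1\pm1\pm1$, and (\ref{N2}) gives
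$E^4-18E^2-8aE+9=0$. The averages of $E^2$, $E^4$ and $E^6$ over these solutions
are $9$, $153$ and $2817$. The same numbers result from expanding the normalized
traces of the powers of (\ref{H}).

\section{Ground-state energy of the uniform ring for $N=2$}
From now on $N=2$, $b_j=1$, $p\ge2$ and $n=p+1$. The letters $C$ and $c$ denote
positive constants depending only on $p$. Conjugation with $\cZ$ reverses the
sign of ${\cal H}$, so $-E_0$ is the largest value of $|E|$.

\subsection{The classical curve}
Let $\lambda_1,\ldots,\lambda_n$ be the roots of
\be
\lambda^p(1-\lambda)=U,
\label{tri}\ee
in order of nonincreasing modulus. The matrix $1-{\cal A}$ is now a circulant,
and it is singular exactly when $Y\lambda_i^M=1$ for some $i$. Hence
$P(U,Y)=\prod_i(1-Y\lambda_i^M)$, and $P_m(x)$ is the $m$th elementary symmetric
function of the $\lambda_i^M$ at $U=(-1)^mx^2$. At this value of $U$, with
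$x>0$, we put
\be
G_m(x)=\log|\lambda_1\cdots\lambda_m|,\qquad
\rho_m(x)=|\lambda_{m+1}/\lambda_m|,
\ee
so that $G_0=0$ and $G_n=2\log x$. Since $P_m(x)\ge0$, we have
\be
|P_m(x)\rme^{-MG_m(x)}-1|\le C\rho_m(x)^M,\qquad1\le m\le p.
\label{Pm}\ee
We also define
\be
(K\varphi)(x)=\frac1\pi\int_0^\infty\frac{x\,\varphi(v)\,\rmd v}{x^2+v^2},
\qquad W_m=KG_m.
\ee
The operator $K$ is positive, commutes with rescaling of $x$, and $K1=\frac12$.

In Appendix A we show, for $1\le m\le p$, that
\ba
\rho_m<1,\qquad\rho_m\le\exp(-cx^{-2/n})\quad\mbox{for $x\ge1$},\label{rho}\\
G_{m-l}+G_{m+l}\le2G_m\quad\mbox{($l$ even)},\qquad
W_{m-l}+W_{m+l}\le G_m\quad\mbox{($l$ odd)},\label{conc}\\
W_{m-1}+W_{m+1}=G_m-\delta_{m,1}f.\label{drive}
\ea
Here $xf(x)$ is positive and increases to $\kappa=2/[\pi p(p+1)e_p]$. For
$x\to\infty$ and $0\le m\le n$, with $\mu_m=\sin(m\pi/n)/[n\sin(\pi/n)]$, we
have
\ba
G_m=\frac{2m}n\log x+[\mu_m+{\rm o}(1)]\,x^{-2/n},\nonumber\\
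2W_m=\frac{2m}n\log x+\bigg[\frac{\mu_m}{\cos(\pi/n)}+{\rm o}(1)\bigg]x^{-2/n}.
\label{large}\ea
For $0<x\le1$ and $m\ge1$ we have
\be\fl
G_m=\frac{2(m-1)}p\log x+{\rm O}(1),\qquad
\max(\rho_1,\rme^{-f})\le\min(1-c,\,Cx^{1/p}).
\label{small}\ee

\subsection{Bounds valid for all eigenvalues}
For each $M$ take any real solution of (\ref{N2}), and let
\be
F_m(x)=|T_m(\rmi x)|^2\,\rme^{-MG_m(x)},\qquad F_0=F_n=1.
\ee
The Poisson--Jensen formula for a half plane gives
\be
|T_m(\pm x)|\le\exp(MW_m+K\log F_m).
\label{PJ}\ee
For the upper sign there is equality if $T_m$ has no zeros with positive real
part. Taking $m=1$ and $x\to0$, we find
\be
|E|\le Me_p+\frac1\pi\int_0^\infty\log F_1(x)\,\frac{\rmd x}{x^2},
\label{Eint}\ee
with equality under the same condition. The integral giving $e_p$ is done in
Appendix A.

We next bound the $F_m$ uniformly in $M$. By (\ref{Delta}), (\ref{large}) and
(\ref{small}), the numbers $\phi_m=\max(0,\sup\log F_m)$ are finite. Inserting
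(\ref{Pm}), (\ref{conc}) and (\ref{PJ}) in (\ref{N2}), we obtain
\be
\phi_m\le C+\max_{l\ge1}\case12(\phi_{m-l}+\phi_{m+l}),\qquad1\le m\le p.
\ee
It follows that $\phi_m-2Cm(n-m)$ can have its maximum only at $m=0$ or $m=n$,
where it vanishes. Thus, with a new constant, $F_m\le C$ for all $x$ and $M$.

For $m=1$ only $l=1$ occurs in (\ref{N2}), so that (\ref{drive}) gives
\be
F_1\le1+C\rho_1^M+C\rme^{-Mf}.
\label{dom}\ee
By (\ref{small}), the part $x\le1$ of the integral in (\ref{Eint}) is bounded
above by an exponentially small quantity. For $x\ge1$ we have
$\log F_1\le C\rme^{-cM/x}$.

\subsection{The scaling limit}
Let $x=M\sigma$ with $\sigma>0$ fixed. Because $n\ge3$, we have
$Mx^{-2/n}\to\infty$. Since $\mu_{m-l}+\mu_{m+l}=2\mu_m\cos(l\pi/n)$, equations
(\ref{large}) and (\ref{PJ}) show that all terms of (\ref{N2}) with $l\ge2$ are
${\rm o}(\rme^{MG_m})$. Therefore
\ba
F_m=1+y_m^++y_m^-+{\rm o}(1),\qquad
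y_m^\pm=T_{m-1}(\pm x)T_{m+1}(\pm x)\,\rme^{-MG_m},\nonumber\\
|y_m^\pm|\le y_m\equiv\exp(-\delta_{m,1}Mf+K\log F_{m-1}+K\log F_{m+1}).
\label{ypm}\ea

We now show that only one of the two terms $y_m^\pm$ can survive. Replace $x$ by
$\rmi x$ in (\ref{N2}). The three kinds of terms on the right are then bounded
by constants times
\be
\rme^{MG_m},\qquad\rme^{M(G_{m-l}+G_{m+l})/2},\qquad\rme^{M(W_{m-l}+W_{m+l})}.
\ee
By (\ref{large}), each of these is ${\rm o}(\rme^{2MW_m})$. Hence
$T_m(x)T_m(-x)={\rm o}(\rme^{2MW_m})$ for $1\le m\le p$. As $p\ge2$, at least
one of $m\pm1$ is again in this range. With (\ref{drive}) and (\ref{PJ}) this
gives $y_m^+y_m^-\to0$, so that
\be
F_m\le1+y_m+{\rm o}(1).
\label{Fy}\ee

Consider the map ${\cal T}$ on $p$-tuples of bounded measurable functions of
$\sigma$,
\be\fl
({\cal T}L)_m=\log\big[1+\exp(-\delta_{m,1}\kappa/\sigma+KL_{m-1}+KL_{m+1})\big],
\qquad L_0=L_n=0.
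\label{TBA}\ee
It preserves order. It is also a contraction, with constant $\cos(\pi/n)$, in
the norm $\max_m\|L_m\|_\infty/\sin(m\pi/n)$. So it has a unique fixed point
$L^*$, and by iteration $L\le{\cal T}L$ implies $L\le L^*$, while
$L\ge{\cal T}L$ implies $L\ge L^*$. The equations $L={\cal T}L$ are those found
for the unitary minimal models by Zamolodchikov \cite{Zam} and by Kl\"umper and
Pearce \cite{KlPe}.

Let $\bar L_m(\sigma)=\max[0,\limsup_M\log F_m(M\sigma)]$. Since $F_m\le C$ and
$Mf(M\sigma)\to\kappa/\sigma$, Fatou's lemma and (\ref{Fy}) give
$\bar L\le{\cal T}\bar L$, and hence $\bar L\le L^*$. The bounds following
(\ref{dom}) allow us to use Fatou's lemma in (\ref{Eint}) as well. The result is
\be
\limsup_{M\to\infty}M(|E|-Me_p)\le
\frac1\pi\int_0^\infty L_1^*(\sigma)\frac{\rmd\sigma}{\sigma^2}
=\frac{\pi c_p}{6\kappa},
\label{upper}\ee
where the integral is evaluated in Appendix B. This proves (\ref{E0}).

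\subsection{An eigenvalue attaining the bound for $p=2$ and $p=3$}
By section 4, any solution of (\ref{N2}) with $T_0=T_1(0)=1$ is an eigenvalue.
We shall construct one for each large $M$ without referring to an eigenvector.

Fix $T_0=1$ and $T_n=u^M$, and let $T_1,\ldots,T_p$ be any polynomials with
nonnegative coefficients supported in $\Delta$. Denote the right-hand side of
(\ref{N2}) by $R_m(x)$. For $p\le3$ the only term with $l\ge2$ occurs at $p=3$,
$m=2$, and it equals $-2x^M\cos(\pi M/2)$. It is negative only if $4$ divides
$M$. In that case $P_{M/2,2}=6$, as ${\cal S}_{M/2,2}$ consists of the sets of
period four with two elements per period. Thus we have, coefficient by
coefficient,
\be
R_m\ge\case23P_m,\qquad R_1\ge P_1.
\label{pos}\ee
By convexity of $\Delta$, the polynomial $R_m$ contains exactly the powers
$x^{2s}$ with $(s,m)\in\Delta$. It has no real zeros except possibly $x=0$.

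There is therefore a unique real polynomial $\tilde T_m$ with positive leading
coefficient, with all its nonzero roots in the open left half plane, and with
$\tilde T_m(\rmi x)\tilde T_m(-\rmi x)=R_m(x)$. Its coefficients are
nonnegative, supported in $\Delta$, and continuous functions of those of the
$T_l$. Also $\tilde T_1(0)=1$. As $|\tilde T_m(\rmi x)|^2\le R_m(1)$ for
$0\le x\le1$, equivalence of norms gives
\be
\tilde T_m(1)\le C_M\Big[1+\sqrt{T_{m-1}(1)T_{m+1}(1)}\,\Big],
\ee
with $C_M$ independent of the $T_l$. For $B\ge\max(1,2C_M)$ the compact convex
set given by $T_m(1)\le B^{m(n-m)}$ is mapped into itself. Brouwer's theorem now
gives a solution of (\ref{N2}) with no zeros in the open right half plane.

For this solution (\ref{Eint}) is an equality and $y_m^+=y_m$. Then
$|y_m^-|^2\le|y_m^+y_m^-|\to0$, so that (\ref{Fy}) is an equality too. To use
Fatou's lemma in the opposite direction we need lower bounds on $F_m(v)$. We get
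them from (\ref{pos}) in three ranges, with $\epsilon>0$ a small constant.
\begin{itemize}
\item[(i)] For $1\le v\le\epsilon M^{n/2}$, equations (\ref{Pm}) and (\ref{rho})
give $F_m\ge\frac13$ and $\log F_1\ge-C\rme^{-cM/v}$.
\item[(ii)] For $v\ge\epsilon M^{n/2}$ we keep only the highest term of $P_m$,
which is at least $v^{2mM/n-2}$. Then (\ref{large}) gives
$\log F_m\ge-C-2\log v$. The integral of this bound against $M\,\rmd v/v^2$
tends to zero, since $n\ge3$.
\item[(iii)] For $v\le1$ the negative part of $M^{-1}\log F_m$ is at most
$C(1+|\log v|)$, and it tends to zero pointwise by (\ref{Pm}). The kernel of $K$
at $x=M\sigma$ is less than $1/(M\sigma)$, so this negative part does not
contribute to $K\log F_m$ in the limit. In (\ref{Eint}) the range $v\le1$ is
exponentially small, by (\ref{Pm}) and (\ref{small}).
\end{itemize}
Consequently $\underline L_m(\sigma)=\liminf_M\log F_m(M\sigma)$ satisfies
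$\underline L\ge{\cal T}\underline L$, and so $\underline L\ge L^*$. One more
application of Fatou's lemma to (\ref{Eint}) gives
$\liminf M(|E|-Me_p)\ge\pi c_p/(6\kappa)$. Together with (\ref{upper}), this
proves (\ref{E023}).

\subsection{Summary}
The periodic chain (\ref{H}) has the commuting charges (\ref{J}), which are
generated by the determinant (\ref{dets}). Splitting the exponents in the master
theorem modulo $N$ gave the inversion identity (\ref{inv}), and from it the
functional relation (\ref{main}). We then showed that the solutions of
(\ref{main}) give the whole spectrum and nothing else, with the multiplicities
in (\ref{char}). This holds for all $N$, $p$ and couplings.

For the uniform ring with $N=2$, every solution obeys the bound (\ref{E0}). For
$p=2$ and $p=3$, completeness turned a Brouwer fixed point into an eigenvalue
attaining it. We expect equality for $p\ge4$ also, but we have not proved it,
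because the negative terms in (\ref{N2}) then spoil the argument for
(\ref{pos}). We have also not determined the excitations at order $1/M$, so
$c_p$ has been identified only through (\ref{TBA}) and the ground-state energy.

\appendix
\section{The roots of the trinomial}
Let $U\ne0$. If two roots of (\ref{tri}) have the same modulus, they also have
the same $|1-\lambda|$, and so they are equal or complex conjugate. The only
double root is $\lambda=p/n$, at $U_c=p^p/n^n$. Equal moduli thus occur only for
real $U$, and the pattern of equalities is constant on each of the intervals
$U<0$, $0<U<U_c$ and $U>U_c$. It can be read off from
\ba
\log|\lambda|=\frac1n\log|U|+\frac1n|U|^{-1/n}\cos\arg\lambda+\cdots,
&\qquad U\to\infty,\label{Uinf}\\
\log|\lambda|=\frac1p\log|U|+\frac1p|U|^{1/p}\cos\arg\lambda+\cdots,
&\qquad U\to0.\label{Uzero}
\ea
In (\ref{Uinf}) we have $\lambda^n\approx-U$. Equation (\ref{Uzero}) applies to
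the $p$ roots with $\lambda^p\approx U$, while $\lambda_1\to1$. For
$2\le m\le p$ we find that $|\lambda_m|=|\lambda_{m+1}|$ exactly when
$(-1)^{m+1}U>0$. For $m=1$ it happens exactly when $U\ge U_c$. On $0<U<U_c$,
$\lambda_1$ and $\lambda_2$ are the two roots in $(0,1)$. With (\ref{Uinf}),
this proves (\ref{rho}).

At $U=(-1)^mx^2$ and large $x$, the $m$ largest roots have limiting arguments
$(m+1-2i)\pi/n$, $i=1,\ldots,m$. Summing (\ref{Uinf}) gives the first line of
(\ref{large}). The second follows from $K\log x=\frac12\log x$ and
$Kx^{-z}=x^{-z}/[2\cos(\pi z/2)]$, which is valid for $z=2/n<1$.

Next put $U=(-1)^mu^2$. By the above, $\log|\lambda_1\cdots\lambda_m|$ is
harmonic for ${\rm Re}\,u>0$, with at most logarithmic growth at $0$ and
$\infty$. It is therefore the Poisson integral of its boundary values,
\be
G_m=2K\tilde G_m,\qquad
\tilde G_m(x)=\log|\lambda_1\cdots\lambda_m|\quad\mbox{at }U=(-1)^{m+1}x^2.
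\label{Poisson}\ee
At fixed $U$, the sequence $\log|\lambda_1\cdots\lambda_m|$ is concave in $m$.
For even $l$ this is the first inequality in (\ref{conc}). For odd $l$ it gives
$G_{m-l}+G_{m+l}\le2\tilde G_m$, and applying $K$ yields the second.

For $l=1$ the difference $2\tilde G_m-G_{m-1}-G_{m+1}$ is
$\log|\lambda_m/\lambda_{m+1}|$ at $U=(-1)^{m+1}x^2$. This vanishes unless $m=1$
and $x^2<U_c$. Thus (\ref{drive}) holds, with
\be
f(x)=\frac1\pi\int_0^{\sqrt{U_c}}\frac{x\,\rmd v}{x^2+v^2}\,
\log\frac{\lambda_1(v^2)}{\lambda_2(v^2)}.
\ee
From (\ref{Uzero}) we get $f=-p^{-1}\log x+{\rm O}(1)$ as $x\to0$, and also the
rest of (\ref{small}). The function $xf(x)$ is increasing. Its limit is $1/\pi$
times the area of the region $0<v<[\lambda^p(1-\lambda)]^{1/2}$ in the
$(v,\log\lambda)$ plane, that is
\be
\kappa=\frac1\pi\int_0^1\lambda^{p/2-1}(1-\lambda)^{1/2}\,\rmd\lambda
=\frac2{\pi p(p+1)e_p}.
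\ee
Finally, $G_1=\log\lambda$ with $x^2=\lambda^p(\lambda-1)$ and $\lambda>1$. An
integration by parts gives
\be
\frac1\pi\int_0^\infty G_1(x)\frac{\rmd x}{x^2}
=\frac1\pi\int_1^\infty\lambda^{-p/2-1}(\lambda-1)^{-1/2}\,\rmd\lambda=e_p.
\ee

\section{The dilogarithm sum}
The calculation is the standard one of \cite{Zam,KlPe}. With
$\rme^\theta=\kappa/\sigma$, the operator $K$ becomes convolution with
$1/(2\pi\cosh\theta)$. Writing $L_m^*=\log(1+y_m)$, we have
\be
\log y_m=-\delta_{m,1}\rme^\theta+K(L^*_{m-1}+L^*_{m+1}).
\label{TBA2}\ee
The $L_m^*$ are smooth and bounded. They are nonincreasing in $\theta$, since
${\cal T}$ preserves this property, and so their derivatives are integrable.

As $\theta\to-\infty$ the $y_m$ tend to a positive solution of
$y_m^2=(1+y_{m-1})(1+y_{m+1})$, with $y_0=y_n=0$. This solution is unique by the
same contraction argument, and it is
\be
1+y_m=\frac{\sin^2[(m+1)\pi/(p+3)]}{\sin^2[\pi/(p+3)]}.
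\label{const}\ee
As $\theta\to+\infty$ we have $y_1\to0$, while $y_2,\ldots,y_p$ tend to the
solution for $p-1$.

Rogers' dilogarithm ${\cal L}$ satisfies ${\cal L}(0)=0$,
${\cal L}(z)+{\cal L}(1-z)=\pi^2/6$ and
\be
2\,\rmd{\cal L}\Big(\frac y{1+y}\Big)
=\log(1+y)\,\rmd\log y-\log y\;\rmd\log(1+y).
\ee
We put $y=y_m(\theta)$, substitute (\ref{TBA2}), sum over $m$ and integrate. The
terms containing $K$ cancel, because its kernel is even. After an integration by
parts there remains
\be
\int_{-\infty}^\infty\rme^\theta L_1^*\,\rmd\theta
=\sum_{m=1}^p{\cal L}\Big(\frac{y_m}{1+y_m}\Big)
\bigg|^{\theta=-\infty}_{\theta=+\infty}.
\label{dilog}\ee
For the values (\ref{const}) one has the identity \cite{Kirillov}
\be
\sum_{m=1}^p{\cal L}\Big(\frac1{1+y_m}\Big)=\frac{\pi^2}6\,\frac{2p}{p+3}.
\ee
Hence (\ref{dilog}) equals
\be
\frac{\pi^2}6\bigg[1-\frac{2p}{p+3}+\frac{2(p-1)}{p+2}\bigg]=\frac{\pi^2c_p}6.
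\ee
Dividing by $\pi\kappa$, we obtain the integral in (\ref{upper}).

\end{document}
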